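\documentclass{amsart}
\usepackage[textwidth=144mm,textheight=214mm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\WR}{\mathrm{SR}^{\mathrm{w}}}

\title{A square-root barrier for permutation stability via unfolded F{\o}lner partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, 20F69; Secondary 20B30, 43A07}
\keywords{Permutation stability, stability rate, amenable groups, F{\o}lner sets, isoperimetric profile, surface groups}

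\begin{document}

\begin{abstract}
The stability rate \(\SR(\delta)\) of a finitely presented group \(G\) is the cost of correcting, to an action of \(G\), permutations that violate its relations at a proportion \(\delta\) of the points. We determine the amenable groups for which this cost is linear:
\[\SR(\delta)=O(\delta)\quad\Longleftrightarrow\quad G\text{ is virtually cyclic}.\]
For every other amenable group the rate is at least a constant multiple of \(\sqrt{\delta}\), even if the correction may add any number of new points.

The lower bound comes from a construction that we call \emph{unfolding}. It glues the cells of two independent F{\o}lner partitions along a graph of large girth. Relations then fail only where the boundaries of the two partitions meet, while a cheap correction would produce F{\o}lner sets that are too small to exist.

We also prove a lower bound of order \(\delta\log(1/\delta)\) for a class of two-dimensional groups. It shows that the flexible stability rate obtained by Lazarovich--Levit--Minsky for hyperbolic surface groups is optimal.
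\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Becker--Lubotzky--Thom~\cite{BLT} characterized the finitely generated amenable groups that are stable in permutations in terms of their invariant random subgroups. Their criterion covers all virtually polycyclic groups and all solvable Baumslag--Solitar groups, extending the abelian case due to Arzhantseva--P\u{a}unescu~\cite{AP}. A version for very flexible stability was recently found by Willis~\cite{Wil}. These results say when an approximate action can be corrected, but not at what cost. Here we determine when the cost is as small as possible, that is, proportional to the error.

\smallskip

The quantitative theory was initiated by Becker--Mosheiff~\cite{BM}. Its main invariant, the stability rate, governs the number of samples needed to test whether given permutations satisfy a system of equations. The linear rate has a special role: Chapman--Lubotzky~\cite{CL1,CL2} identify its flexible version with the positivity of a cocycle Cheeger constant with permutation coefficients, a form of high-dimensional expansion. Good bounds are known for very few groups; see the recent discussion by Bradford~\cite[\S1.2]{Bra}.

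\smallskip

Let \(G\) be a group with a finite generating set \(S\), and let \(R\) be a finite set of words that are trivial in \(G\). When \(G\) is said to be finitely presented, it is understood that \(G=\langle S\mid R\rangle\). All actions are on the right. An {\bf \(S\)-set} is a nonempty finite set \(\Omega\) with an action of the free group on \(S\). Its {\bf defect} is
\[\df(\Omega):=\frac{1}{|\Omega|}\big|\{(\omega,r)\in\Omega\times R:\omega r\neq\omega\}\big|.\]
The {\bf cost} of an injection \(\phi\) from \(\Omega\) into a \(G\)-set is
\[\frac{1}{|\Omega|}\big|\{(\omega,s)\in\Omega\times S:\phi(\omega s)\neq\phi(\omega)s\}\big|.\]
We use the following quantities:
\begin{itemize}
    \item the {\bf strict distance} of \(\Omega\) is the least cost of a bijection onto a \(G\)-set;
    \item the {\bf weak distance} \(\dist(\Omega)\) is the least cost of an injection into any \(G\)-set, finite or infinite;
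    \item the {\bf stability rate} \(\SR(\delta)\) is the supremum of the strict distance over all \(S\)-sets of defect at most \(\delta\);
    \item the {\bf weak rate} \(\WR(\delta)\) is the same supremum for the weak distance.
\end{itemize}
Clearly \(\WR\leq\SR\). The flexible and very flexible notions of stability (see \cite{BL,LLM,Wil}) allow intermediate classes of corrections. A lower bound on \(\WR\) therefore applies to all of them, up to constant factors due to normalization.

\smallskip

Apart from the trivial case of a free presentation, the stability rate is at least linear \cite[Prop.~A.5]{BM}. It is linear for finite groups \cite[Prop.~A.4]{BM}, and the work of Lazarovich--Levit~\cite{LL} gives a linear upper bound for virtually free groups; see Appendix~\ref{app:LL}. Thus
\[\SR(\delta)=O(\delta)\quad\text{for every virtually cyclic group.}\]

\smallskip

In the other direction, Becker--Mosheiff proved that \(\SR(\delta)\geq c\,\delta^{1/d}\) for \(\mathbb{Z}^{d}\), \(d\geq2\) \cite[Thm.~1.17]{BM}. Bradford~\cite{Bra} constructed finitely generated amenable groups that are stable with arbitrarily poor quantitative bounds. Both results concern strict corrections, and both use a description of the finite actions of the groups at hand. No such description is available for a general amenable group, and the following question is left open.
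\begin{quote}
\emph{Which amenable groups have a linear stability rate?}
\end{quote}
Our first theorem answers it.

\begin{thm}\label{mthm1}
For every finitely presented amenable group \(G\),
\[\SR(\delta)=O(\delta)\iff\WR(\delta)=O(\delta)\iff G\text{ is virtually cyclic}.\]
\end{thm}

The new implication follows from a lower bound with a universal exponent. It does not require \(R\) to be a full set of relations.

\begin{thm}\label{mthm2}
Let \(G\) be a finitely generated amenable group that is not virtually cyclic. For every \(S\) and \(R\) as above there is \(c>0\) such that
\[\WR(\delta)\geq c\sqrt{\delta}\quad\text{for all sufficiently small }\delta>0.\]
\end{thm}

Following \cite{BM}, the {\bf degree of polynomial stability} of a finitely presented group is the infimum of the numbers \(d\geq1\) for which \(\SR(\delta)=O(\delta^{1/d})\). Among amenable groups this invariant has a gap.

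\begin{cor}\label{cor:gap}
The degree of polynomial stability of a finitely presented amenable group is \(1\) if the group is virtually cyclic, and lies in \([2,\infty]\) otherwise.
\end{cor}

Theorem~\ref{mthm2} also has an algorithmic meaning. For small \(\epsilon\), it gives permutations that are \(\epsilon\)-far from every action of \(G\) and have defect \(O(\epsilon^{2})\). A test that evaluates the relations at random points thus needs on the order of \(\epsilon^{-2}\) samples, at least, to reject them. We do not determine the exact rate of any particular amenable group that is not virtually cyclic.

\smallskip

The approximate actions in Theorem~\ref{mthm2} are obtained by \emph{unfolding}. Take two independent random partitions of a large F{\o}lner set, each cutting a proportion about \(h\) of the edges. Glue copies of their cells along their overlaps in a pattern that is locally a tree. A relation can fail only where both partitions cut, so the defect is of order \(h^{2}\). A correction of cost much less than \(h\) would embed large tree-like pieces of this object in \(G\). Since trees have small separators, cutting these pieces would give F{\o}lner sets that only a virtually cyclic group can have.

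\subsection{Surface groups}

Lazarovich--Levit--Minsky~\cite{LLM} proved that the fundamental group of a closed orientable surface of genus at least \(2\) is flexibly stable, with rate \(O(\delta\log(1/\delta))\); see \cite[Thm.~1.1]{LLM} and the paragraph following it. This leaves the possibility that these groups have a linear rate. A simpler construction than unfolding rules it out, and applies more widely.

\begin{thm}\label{mthm3}
Let \(\langle S\mid R\rangle\) be a finite presentation, with aspherical presentation complex, of a residually finite group \(G\). Suppose that \(G\) is not free and that its second \(\ell^{2}\)-Betti number vanishes. Then there is \(c>0\) such that
\[\WR(\delta)\geq c\,\delta\log(1/\delta)\quad\text{for all sufficiently small }\delta>0.\]
In particular, for closed orientable surfaces of genus at least \(2\), the flexible stability rate of the fundamental group has exact order \(\delta\log(1/\delta)\).
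\end{thm}

\begin{rem}
The hypotheses hold for every residually finite, torsion-free one-relator group that is not free. Asphericity follows from Lyndon's theorem~\cite{Lyn}, and the second \(\ell^{2}\)-Betti number vanishes by Dicks--Linnell~\cite{DL}.
\end{rem}

Some ingredients of our proofs are borrowed. The view of approximate actions as branched covers appears in \cite{LLM,DM,CL1}. Random translates of a F{\o}lner set are a standard way to cut an amenable group into finite pieces; see \cite{BLPS}. The regularity of the isoperimetric profile that we need is deduced from the inequality of Coulhon--Saloff-Coste~\cite{CSC} and a theorem of Breuillard--Green--Tao~\cite{BGT}.

\subsection*{Organization}

Section~\ref{sct:unfold} defines unfoldings and bounds their defect and their weak distance; it does not use amenability. Section~\ref{sct:folner} constructs the partitions to be unfolded and proves the required regularity of the isoperimetric profile. Section~\ref{sct:branched} treats aspherical presentations. The main theorems are deduced in Section~\ref{sct:final}. Appendix~\ref{app:LL} extracts the linear rate for virtually free groups from \cite{LL}.

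\section{Unfoldings and the distance to actions}\label{sct:unfold}

In this section we associate an \(S\)-set with any two partitions of a finite subset of \(G\), and we bound its weak distance from below by an isoperimetric quantity.

\subsection{Boundaries and failing pairs}

Let \(T:=S\sqcup S^{-1}\), regarded as a set of \(2|S|\) formal letters. Let \(B_{r}\subset G\) be the word ball of radius \(r\) about the identity \(e\). Fix an integer \(\ell\geq1\) that bounds the lengths of the words in \(R\). For a finite set \(F\subset G\) put
\[\partial F:=\{(x,t)\in F\times T:xt\notin F\}.\]
The {\bf isoperimetric profile} of \(G\) is the nonincreasing function
\[\iota(n):=\min\Big\{\frac{|\partial F|}{|F|}:F\subset G,\ 1\leq|F|\leq n\Big\},\qquad n\in[1,\infty).\]
It is positive when \(G\) is infinite, and it tends to \(0\) when \(G\) is amenable.

\smallskip

Let \(\phi\) be an injection of an \(S\)-set \(\Omega\) into a \(G\)-set. A pair \((\omega,t)\in\Omega\times T\) {\bf fails} if \(\phi(\omega t)\neq\phi(\omega)t\). This happens exactly when the reversed pair \((\omega t,t^{-1})\) fails. Hence an injection of cost \(\eta\) has \(2\eta|\Omega|\) failing pairs. The following observation is all that we use about \(G\)-sets.

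\begin{lem}\label{lem:close}
Let \(\omega\in\Omega\) and let \(u\) be a word in \(T\) that is trivial in \(G\). If no pair fails along the path that starts at \(\omega\) and reads \(u\), then \(\omega u=\omega\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
We have \(\phi(\omega u)=\phi(\omega)u=\phi(\omega)\), and \(\phi\) is injective.
\end{proof}

\subsection{Unfolding two partitions}

Let \(V\subset G\) be finite and nonempty, and let \(\mathcal{A},\mathcal{B}\) be partitions of \(V\). The members of the disjoint union \(\mathcal{A}\sqcup\mathcal{B}\) are called {\bf cells}. The nonempty sets \(A\cap B\), with \(A\in\mathcal{A}\) and \(B\in\mathcal{B}\), are called {\bf atoms}. We write \([x]\) for the atom containing \(x\in V\). Let \(H\) be the bipartite graph whose vertices are the cells, in which each atom \(A\cap B\) is an edge joining \(A\) to \(B\).

\smallskip

There is a covering graph \(\widetilde{H}\to H\), of constant finite degree \(q\), with no cycle of length at most \(|V|\). Indeed, take the free group with one generator \(z_{E}\) for each atom \(E\). By residual finiteness it has a finite quotient \(Q\) in which no nonempty reduced word of length at most \(|V|\) is trivial. For each atom \(E=A\cap B\) and each \(\gamma\in Q\), join \((A,\gamma)\) to \((B,\gamma z_{E})\). A cycle in the resulting graph reads a nonempty reduced word that is trivial in \(Q\), so its length exceeds \(|V|\).

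\smallskip

Fix such a covering, and put
\[\Omega:=\big\{(x,\varepsilon):x\in V,\ \varepsilon\text{ is an edge of }\widetilde{H}\text{ over }[x]\big\},\qquad p(x,\varepsilon):=x.\]
The map \(p:\Omega\to V\) is \(q\)-to-one. We say that \((x,\varepsilon)\) lies on the edge \(\varepsilon\). For a vertex \(v\) of \(\widetilde{H}\) over a cell \(P\), the {\bf sheet} \(\Omega_{v}\) is the set of points that lie on edges incident to \(v\). Since \(\widetilde{H}\to H\) is a covering, \(p\) maps \(\Omega_{v}\) bijectively onto \(P\). Each point \((x,\varepsilon)\) belongs to two sheets, one over each cell containing \(x\).

\smallskip

Call a pair \((\omega,t)\in\Omega\times T\), with \(\omega=(x,\varepsilon)\), {\bf regular} if some cell \(P\) contains both \(x\) and \(xt\). In that case let \(\omega t\) be the point over \(xt\) in the sheet over \(P\) that contains \(\omega\). If both cells of \(x\) contain \(xt\), then \([xt]=[x]\) and both choices give \((xt,\varepsilon)\). Thus \(\omega t\) is well defined. Moreover \((\omega t,t^{-1})\) is regular and leads back to \(\omega\). So each \(s\in S\) defines a partial injection of \(\Omega\), whose inverse is the partial injection defined by \(s^{-1}\).

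\begin{defn}\label{dfn:unfold}
An {\bf unfolding} of \((\mathcal{A},\mathcal{B})\) is an \(S\)-set obtained by extending these partial injections to permutations of \(\Omega\) in an arbitrary way. The {\bf crossing set} of \((\mathcal{A},\mathcal{B})\) is
\[D:=\{x\in V:\text{no cell contains }xB_{\ell}\}.\]
\end{defn}

Suppose that \(x=p(\omega)\notin D\). Then all pairs \((\omega,t)\) are regular. For \(r\in R\), the path that starts at \(\omega\) and reads \(r\) stays in one sheet and ends over \(xr=x\), so it is closed. Therefore
\begin{equation}\label{eq:defect}
\df(\Omega)\leq|R|\,\frac{|D|}{|V|}.
\end{equation}

\begin{rem}
In \(\mathbb{Z}^{2}\), let \(\mathcal{A}\) be a grid of squares of side \(2a\), and let \(\mathcal{B}\) be its translate by \((a,a)\). Each partition cuts a proportion of order \(1/a\) of the edges. The crossing set surrounds the points where the two grids cross, and has density of order \(1/a^{2}\). The unfolding is a cover branched at these points.
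\end{rem}

\subsection{Cutting along trees}

The next proposition is the main estimate on unfoldings. We write \(u_{+}:=\max\{u,0\}\).

\begin{prop}\label{prop:unfold}
Let \(\Omega\) be an unfolding of \((\mathcal{A},\mathcal{B})\), let \(m\geq1\), and let \(U\subseteq V\) be a union of atoms, each of size at most \(m\). For a cell \(P\) put
\[w(P):=\big|\{(x,t)\in(P\cap U)\times T:xt\in P\cap U,\ [xt]\neq[x]\}\big|.\]
Then for every \(\beta>0\),
\[\iota(2m)|U|\leq2\dist(\Omega)|V|+|T||D|+|\partial U|+\frac{\beta}{m}|V|+\sum\nolimits_{P\in\mathcal{A}\sqcup\mathcal{B}}\big(w(P)-\beta\big)_{+}.\]
\end{prop}

We need a version of the usual separator lemma for trees. Given a set \(\Sigma\) of vertices of a tree, call two edges {\bf \(\Sigma\)-equivalent} if they are equal, or are joined by a chain of edges in which consecutive edges share a vertex outside \(\Sigma\).

\begin{lem}\label{lem:tree}
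Suppose that the edges of a finite tree have weights in \([0,m]\), with total weight \(W\). Then there is a set \(\Sigma\) of at most \(W/m\) vertices such that every \(\Sigma\)-equivalence class has weight at most \(2m\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
We use induction on the number of edges. If \(W\leq m\), take \(\Sigma=\emptyset\). Otherwise choose a root. Among the vertices below which the edges have total weight greater than \(m\), let \(v\) be one farthest from the root. The edges below \(v\) form one branch for each child \(v'\) of \(v\), consisting of the edge \(vv'\) and the edges below \(v'\). By the choice of \(v\), each branch has weight at most \(2m\).

Delete these branches. The remaining tree has weight less than \(W-m\), so induction gives a suitable set \(\Sigma'\) for it with \(|\Sigma'|\leq W/m-1\). Put \(\Sigma:=\Sigma'\cup\{v\}\). Every \(\Sigma\)-class is contained in one of the branches or in a \(\Sigma'\)-class of the remaining tree.
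\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
Fix an injection of \(\Omega\) into a \(G\)-set, of cost \(\eta=\dist(\Omega)\), and put \(\Omega':=p^{-1}(U)\). Call a pair \((\omega,t)\in\Omega'\times T\) {\bf sound} if it is regular, it does not fail, and \(\omega t\in\Omega'\). Soundness is preserved by reversal, so the sound pairs define a graph on \(\Omega'\). An irregular pair starts over \(D\), and a regular pair that leaves \(\Omega'\) lies over \(\partial U\). Hence the number of pairs in \(\Omega'\times T\) that are not sound is at most
\begin{equation}\label{eq:unsound}
q\big(2\eta|V|+|T||D|+|\partial U|\big).
\end{equation}

\smallskip

Let \(Z\) be a connected component of this graph. We claim that \(p\) is injective on \(Z\). Join \(\omega,\omega'\in Z\) by a path of sound pairs, reading a word \(u\). Regularity gives \(p(\omega')=p(\omega)u\) in \(G\). If \(p(\omega')=p(\omega)\), then \(u\) is trivial in \(G\), and \(\omega'=\omega\) by Lemma~\ref{lem:close}.

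In particular \(|Z|\leq|V|\). The two ends of a regular pair belong to a common sheet. So the edges of \(\widetilde{H}\) on which the points of \(Z\) lie form a connected subgraph with at most \(|V|\) edges. By the choice of \(\widetilde{H}\), this subgraph is a tree. Give each of its edges a weight equal to the number of points of \(Z\) that lie on it. These weights are at most \(m\), and their sum is \(|Z|\). Let \(\Sigma_{Z}\) be given by Lemma~\ref{lem:tree}, and let \(\Sigma\) be the union of the sets \(\Sigma_{Z}\) over all components. Then \(|\Sigma|\leq q|V|/m\).

\smallskip

For each \(v\in\Sigma\), discard every sound pair whose two ends belong to \(\Omega_{v}\) and lie on different edges of \(\widetilde{H}\). If \(v\) lies over \(P\), at most \(w(P)\) pairs are discarded at \(v\). We have \(w(P)\leq\beta+(w(P)-\beta)_{+}\), and exactly \(q\) vertices lie over \(P\). So the total number of discarded pairs is at most
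\begin{equation}\label{eq:discard}
q\Big(\frac{\beta}{m}|V|+\sum\nolimits_{P}\big(w(P)-\beta\big)_{+}\Big).
\end{equation}

\smallskip

Let \(Z'\subseteq Z\) be a component of the graph that remains. Its points lie on edges of a single \(\Sigma_{Z}\)-class, so \(|Z'|\leq2m\). Since \(p\) is injective on \(Z'\),
\[\iota(2m)|Z'|\leq|\partial p(Z')|.\]
If \(\omega\in Z'\) and \((p(\omega),t)\in\partial p(Z')\), then \((\omega,t)\) is either not sound or discarded: otherwise \(\omega t\in Z'\), and \(p(\omega)t=p(\omega t)\in p(Z')\). Summing over all \(Z'\), we find that \(\iota(2m)\,q|U|\) is at most the sum of \eqref{eq:unsound} and \eqref{eq:discard}. Dividing by \(q\) finishes the proof.
\end{proof}

\section{Independent F{\o}lner partitions and the isoperimetric profile}\label{sct:folner}

Throughout this section \(G\) is infinite and amenable.

\subsection{Constructing the partitions}

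Unfolding suitable random partitions relates the weak distance to the decay of \(\iota\) between two comparable scales.

\begin{prop}\label{prop:random}
For every \(K\geq50\) there is \(C>0\) such that, for every sufficiently large \(n\), some \(S\)-set \(\Omega\) satisfies
\[\df(\Omega)\leq C\iota(n)^{2}\quad\text{and}\quad4\dist(\Omega)\geq\iota(Kn)-\frac{200\log K}{K}\,\iota(n)-C\iota(n)^{2}.\]
\end{prop}

We first describe the partitions. Put \(L:=\log(K/2)\), so that \(L\geq3\). Choose \(F\subset G\) with
\[k:=|F|\leq n\quad\text{and}\quad h:=|\partial F|/|F|=\iota(n).\]
Since \(\partial F\neq\emptyset\), we have \(k\geq1/h\). Thus \(k\geq L\) once \(n\) is large. By amenability there is a nonempty finite set \(V\subset G\) with
\[|\partial V|\leq h^{2}|V|\quad\text{and}\quad|VF^{-1}|\leq2|V|.\]

Let \(\Pi\) and \(\Pi'\) be independent random subsets of \(G\), each containing every element independently with probability \(L/k\). For \(x\in G\) put
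\[\Pi(x):=\{g\in\Pi:x\in gF\}=\Pi\cap xF^{-1},\]
and define \(\Pi'(x)\) in the same way. Let \(\mathcal{A}\) and \(\mathcal{B}\) be the partitions of \(V\) into the level sets of \(x\mapsto\Pi(x)\) and of \(x\mapsto\Pi'(x)\), respectively. Put
\[U:=\{x\in V:\Pi(x)\neq\emptyset\text{ and }\Pi'(x)\neq\emptyset\}.\]
This is a union of atoms. Every cell that meets \(U\) is contained in a translate \(gF\), so the atoms in \(U\) have size at most \(n\). Let \(D\) and \(w\) be as in Section~\ref{sct:unfold}.

\begin{lem}\label{lem:expect}
With \(b:=|B_{\ell}|\) and \(\beta:=6Lhk\), the following hold:
\begin{enumerate}
    \item \(\mathbb{E}|D|\leq5b^{2}L^{2}h^{2}|V|\).
    \item \(\mathbb{E}|V\setminus U|\leq2e^{-L}|V|\).
    \item \(\mathbb{E}|\partial U|\leq(h^{2}+2Le^{-L}h)|V|\).
    \item \(\mathbb{E}\sum_{P}(w(P)-\beta)_{+}\leq8Le^{-L}h|V|\).
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:expect}]
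For \((x,t)\in G\times T\) let
\[\Delta(x,t):=xF^{-1}\,\triangle\,xtF^{-1}.\]
This is the set of \(g\) such that \(gF\) contains exactly one of \(x\) and \(xt\). Thus \(\Pi(x)\neq\Pi(xt)\) precisely when \(\Pi\) meets \(\Delta(x,t)\). We have \(g\in xF^{-1}\setminus xtF^{-1}\) if and only if \((g^{-1}x,t)\in\partial F\), and \(g\in xtF^{-1}\setminus xF^{-1}\) if and only if \((g^{-1}xt,t^{-1})\in\partial F\). Hence, for every \(x\in G\),
\begin{equation}\label{eq:count}
\sum\nolimits_{t\in T}\big|xF^{-1}\setminus xtF^{-1}\big|=hk\quad\text{and}\quad\sum\nolimits_{t\in T}|\Delta(x,t)|=2hk.
\end{equation}

\smallskip

(1) At most \(b|\partial V|\leq bh^{2}|V|\) points \(x\in V\) satisfy \(xB_{\ell}\not\subseteq V\). Any other point \(x\) can belong to \(D\) only if both \(\Pi\) and \(\Pi'\) meet
\[\bigcup\nolimits_{y\in xB_{\ell}}\bigcup\nolimits_{t\in T}\Delta(y,t).\]
By \eqref{eq:count} this set has at most \(2bhk\) elements. By independence, the probability that both meet it is at most \((2bLh)^{2}\).

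\smallskip

(2) This follows from \(\mathbb{P}(\Pi(x)=\emptyset)=(1-L/k)^{k}\leq e^{-L}\).

\smallskip

(3) If \((x,t)\in\partial U\setminus\partial V\), then \(\Pi(xt)=\emptyset\neq\Pi(x)\), or the same holds for \(\Pi'\). In the first case \(\Pi\) avoids \(xtF^{-1}\) and meets \(xF^{-1}\setminus xtF^{-1}\). These two events are independent, so the probability of this case is at most
\[e^{-L}\cdot\frac{L}{k}\big|xF^{-1}\setminus xtF^{-1}\big|.\]
Sum over \(x\in V\) and \(t\in T\), using \eqref{eq:count}.

\smallskip

(4) Fix \(g\in G\). For \(g'\in G\) put
\[\lambda_{g}(g'):=\frac{1}{2hk}\big|\{(x,t)\in gF\times T:g'\in\Delta(x,t)\}\big|,\qquad\Theta_{g}:=\sum\nolimits_{g'\in\Pi'}\lambda_{g}(g').\]
The set \(g'F\) separates exactly \(2|\partial F|=2hk\) pairs in \(G\times T\), so \(0\leq\lambda_{g}\leq1\). By \eqref{eq:count}, \(\sum_{g'}\lambda_{g}(g')=k\). Since \(e^{u}-1\leq2u\) on \([0,1]\),
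\[\mathbb{E}\,e^{\Theta_{g}}\leq\prod\nolimits_{g'}\Big(1+\frac{2L}{k}\lambda_{g}(g')\Big)\leq e^{2L}.\]
As \(u_{+}\leq e^{u}\), it follows that \(\mathbb{E}(\Theta_{g}-3L)_{+}\leq e^{-L}\).

A cell \(A\in\mathcal{A}\) with \(w(A)>0\) meets \(U\). Assign to it one \(g\in\Pi\cap VF^{-1}\) with \(A\subseteq gF\). Every pair \((x,t)\) counted by \(w(A)\) has \(x\in gF\) and \(\Pi'(x)\neq\Pi'(xt)\). So the sum of \(w(A)\) over the cells assigned to \(g\) is at most \(2hk\,\Theta_{g}\). The function \(u\mapsto(u-\beta)_{+}\) is superadditive on \([0,\infty)\), and therefore
\[\sum\nolimits_{A\in\mathcal{A}}\big(w(A)-\beta\big)_{+}\leq2hk\sum\nolimits_{g\in\Pi\cap VF^{-1}}(\Theta_{g}-3L)_{+}.\]
Since \(\Theta_{g}\) is independent of \(\Pi\), the expectation of the right side is at most
\[2hk\cdot|VF^{-1}|\cdot\frac{L}{k}\cdot e^{-L}\leq4Le^{-L}h|V|.\]
By symmetry, the same bound holds for \(\mathcal{B}\).
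\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
By Lemma~\ref{lem:expect} and Markov's inequality, each of the following three inequalities fails with probability at most \(1/4\):
\begin{gather*}
|D|\leq20b^{2}L^{2}h^{2}|V|,\qquad|V\setminus U|\leq8e^{-L}|V|,\\
|\partial U|+\sum\nolimits_{P}\big(w(P)-\beta\big)_{+}\leq\big(4h^{2}+40Le^{-L}h\big)|V|.
\end{gather*}
Fix an outcome for which all three hold, and let \(\Omega\) be an unfolding of \((\mathcal{A},\mathcal{B})\). By \eqref{eq:defect},
\[\df(\Omega)\leq20|R|b^{2}L^{2}h^{2}.\]

Since \(L\geq3\), we have \(|U|\geq|V|/2\). Apply Proposition~\ref{prop:unfold} with \(m:=e^{L}n=Kn/2\). As \(k\leq n\), we have \(\beta/m\leq6Le^{-L}h\). After dividing by \(|V|\), we obtain
\[\tfrac{1}{2}\iota(Kn)\leq2\dist(\Omega)+46Le^{-L}h+\big(4+20|T|b^{2}L^{2}\big)h^{2}.\]
Finally, \(92Le^{-L}=184L/K\leq200(\log K)/K\). This proves both bounds, with a constant \(C\) that does not depend on \(n\).
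\end{proof}

\subsection{Regularity of the profile}

For \(G=\mathbb{Z}\) the ratio \(\iota(Kn)/\iota(n)\) is about \(1/K\), and Proposition~\ref{prop:random} gives no information. For groups that are not virtually cyclic, this ratio is much larger at all large scales.

\begin{prop}\label{prop:profile}
If \(G\) is not virtually cyclic, there is \(c_{0}>0\) such that
\[\liminf_{n\to\infty}\frac{\iota(Kn)}{\iota(n)}\geq\frac{c_{0}}{\sqrt{K}}\quad\text{for every }K\geq1.\]
\end{prop}

We use the following part of \cite[Cor.~11.2]{BGT}.

\begin{thm}[Breuillard--Green--Tao]\label{thm:BGT}
For every \(M\geq1\) there is \(r\geq1\) with the following property. If a finitely generated group has a finite subset \(\Lambda\) with \(B_{r}\subseteq\Lambda\) and \(|\Lambda^{2}|\leq M|\Lambda|\), then it is virtually nilpotent.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
For a nonempty finite set \(F\subset G\), put \(h:=|\partial F|/|F|\) and
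\[\rho(g):=\frac{1}{|F|}\big|\{f\in F:fg\notin F\}\big|.\]
Directly from the definition,
\begin{equation}\label{eq:rho}
\rho(gg')\leq\rho(g)+\rho(g'),\qquad\sum\nolimits_{t\in T}\rho(t)=h,\qquad\sum\nolimits_{g\in G}\big(1-\rho(g)\big)=|F|.
\end{equation}
In particular \(\rho\leq rh\) on \(B_{r}\).

\smallskip

Suppose first that \(G\) is virtually nilpotent. Then \(|B_{r}|\asymp r^{d}\) for an integer \(d\) \cite{Bass}, and \(d\geq2\) because \(G\) is not virtually cyclic. We recall why \(\iota(n)\asymp n^{-1/d}\). If \(|B_{r}|\geq2|F|\), then \eqref{eq:rho} gives \(g\in B_{r}\) with \(\rho(g)\geq1/2\), so \(h\geq1/(2r)\). This is the inequality of \cite{CSC}, and it gives the lower bound. For the upper bound, some \(i\in(r,2r]\) satisfies \(|B_{i}\setminus B_{i-1}|\leq|B_{2r}|/r\), and then \(|\partial B_{i}|/|B_{i}|=O(1/r)\). It follows that \(\iota(Kn)/\iota(n)\geq c_{0}K^{-1/d}\geq c_{0}K^{-1/2}\) for some \(c_{0}>0\).

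\smallskip

Suppose now that \(G\) is not virtually nilpotent, and fix \(K\). Choose \(F\) with \(|F|\leq Kn\) and \(h=\iota(Kn)\), and put
\[\Lambda:=\{g\in G:\rho(g)\leq1/4\}.\]
By \eqref{eq:rho}, we have \(\rho\leq1/2\) on \(\Lambda^{2}\), and hence \(|\Lambda^{2}|\leq2|F|\). The set \(\Lambda\) contains the ball of radius \(\lfloor1/(4h)\rfloor\), and this radius tends to infinity with \(n\). By Theorem~\ref{thm:BGT} with \(M=16K\), for all large \(n\) we have
\[|\Lambda|\leq\frac{|F|}{8K}.\]

Let \(j\) be the least integer with \((3/4)^{j-1}\leq1/(8K)\). For \(\mathbf{f}=(f_{1},\dotsc,f_{j})\in F^{j}\) put
\[I(\mathbf{f}):=f_{1}^{-1}F\cap\dotsm\cap f_{j}^{-1}F.\]
This set contains the identity. Choose \(\mathbf{f}\) uniformly at random. Then \(\mathbb{P}(g\in I(\mathbf{f}))=(1-\rho(g))^{j}\), so
\[\mathbb{E}|I(\mathbf{f})|=\sum\nolimits_{g\in G}\big(1-\rho(g)\big)^{j}\leq|\Lambda|+(3/4)^{j-1}|F|\leq\frac{n}{4}.\]

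To estimate the boundary, let \(x\in I(\mathbf{f})\). Then \(\mathbf{f}x:=(f_{1}x,\dotsc,f_{j}x)\) belongs to \(F^{j}\), and \(I(\mathbf{f}x)=x^{-1}I(\mathbf{f})\). Thus \((\mathbf{f},x)\mapsto(\mathbf{f}x,x^{-1})\) is an involution of \(\{(\mathbf{f},x):x\in I(\mathbf{f})\}\) that preserves \(|I(\mathbf{f})|\). Also \((x,t)\in\partial I(\mathbf{f})\) if and only if \(t\notin I(\mathbf{f}x)\). Changing variables by this involution gives
\[\mathbb{E}\,\frac{|\partial I(\mathbf{f})|}{|I(\mathbf{f})|}=\sum\nolimits_{t\in T}\mathbb{P}\big(t\notin I(\mathbf{f})\big)\leq j\sum\nolimits_{t\in T}\rho(t)=jh.\]
By Markov's inequality, some \(I(\mathbf{f})\) has size at most \(n\) and boundary ratio at most \(2jh\). Hence \(\iota(n)\leq2j\,\iota(Kn)\) for all large \(n\). Since \(j=O(1+\log K)\), the proposition follows.
\end{proof}

\section{Branched covers of aspherical presentations}\label{sct:branched}

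In this section \(G=\langle S\mid R\rangle\) satisfies the hypotheses of Theorem~\ref{mthm3}. We build cyclic covers of finite quotients of \(G\), branched at points that are far apart. Each branch point will force a failing pair in every one of logarithmically many annuli around it.

\begin{prop}\label{prop:branched}
There is \(c>0\) such that, for every sufficiently small \(\delta>0\), some \(S\)-set \(\Omega\) satisfies \(\df(\Omega)\leq\delta\) and \(\dist(\Omega)\geq c\,\delta\log(1/\delta)\).
\end{prop}

Let \(X\) be the Cayley complex of the presentation, which is contractible. Its edges are indexed by \(G\times S\) and its \(2\)-cells by \(G\times R\). For a \(1\)-cochain \(\alpha\), the value \(d\alpha(g,r)\) is the signed sum of \(\alpha\) along the path that starts at \(g\) and reads \(r\). For an integer \(a\geq1\), the {\bf annulus} \(X_{a}\) is the subgraph of the Cayley graph induced on \(B_{a+\ell}\setminus B_{a-1}\).

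\begin{lem}\label{lem:annulus}
There is \(r_{0}\in R\) with the following property. Let \(a\geq1\), and let \(\alpha\) be a rational \(1\)-cochain on \(X\). Suppose that, among the cells \((g,r)\) with \(g\in B_{a+\ell}\), the cochain \(d\alpha\) is nonzero exactly at \((e,r_{0})\). Then \(X_{a}\) contains a closed path, without repeated edges, along which \(\alpha\) has nonzero sum.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:annulus}]
Consider the map \(d:C^{1}_{c}(X;\mathbb{Q})\to C^{2}_{c}(X;\mathbb{Q})\) on finitely supported cochains. We claim that it is not surjective. Otherwise it would split, being a surjection of finitely generated free \(\mathbb{Q}G\)-modules. Its dual \(C_{2}(X;\mathbb{Q})\to C_{1}(X;\mathbb{Q})\) would then be split injective. The cokernel of this dual is the augmentation ideal of \(\mathbb{Q}G\), which would therefore be projective. By Dunwoody's theorem~\cite{Dun}, a group of rational cohomological dimension at most one acts on a tree with finite stabilizers. Since \(G\) has a finite aspherical presentation complex, it is torsion-free. So \(G\) would be free, contrary to our hypothesis.

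By equivariance, there is thus \(r_{0}\in R\) such that the indicator of the cell \((e,r_{0})\) is not the coboundary of a finitely supported cochain.

\smallskip

Let \(\alpha\) be as in the statement, and suppose that there is no such path. Then \(\alpha\) agrees on \(X_{a}\) with \(du\), for some rational function \(u\) on the vertices of \(X_{a}\). Extend \(u\) by zero to \(G\). Let \(\alpha'\) equal \(\alpha-du\) on the edges with both ends in \(B_{a+\ell}\), and zero on all other edges. Then \(\alpha'\) is finitely supported and vanishes on \(X_{a}\).

On a \(2\)-cell whose vertices all lie in \(B_{a+\ell}\) we have \(d\alpha'=d\alpha\), and \((e,r_{0})\) is such a cell. Any other \(2\)-cell has no vertex in \(B_{a-1}\), so \(\alpha'\) vanishes on all of its edges. Hence \(d\alpha'\) is a nonzero multiple of the indicator of \((e,r_{0})\), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branched}]
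Let \(\varrho\) be the largest integer with \((|T|+1)^{2\varrho}\leq1/\delta\), and put
\[J:=\lfloor\varrho/(\ell+1)\rfloor-1.\]
Then \(|B_{2\varrho}|\leq1/\delta\), and for small \(\delta\) the number \(J\) is at least a positive constant times \(\log(1/\delta)\). The annuli \(X_{i(\ell+1)}\), \(1\leq i\leq J\), are pairwise disjoint and lie in \(B_{\varrho}\).

\smallskip

Take a decreasing sequence of finite index normal subgroups \(N\) of \(G\) with trivial intersection. By L\"uck's approximation theorem~\cite{Luck}, along this sequence \(\dim H^{2}(N\backslash X;\mathbb{Q})/[G:N]\) tends to the second \(\ell^{2}\)-Betti number of \(G\), which is zero. Since \(G\) is infinite, we can choose \(N\) such that, with \(Y:=N\backslash G\),
\[N\cap B_{2\varrho}=\{e\}\quad\text{and}\quad\lfloor\delta|Y|\rfloor-\dim H^{2}(N\backslash X;\mathbb{Q})\geq\delta|Y|/2.\]
The first condition makes \(g\mapsto yg\) injective on \(B_{\varrho}\) for every \(y\in Y\). A maximal family of disjoint balls \(yB_{\varrho}\) has at least \(|Y|/|B_{2\varrho}|\geq\delta|Y|\) members. Let \(Y_{0}\) consist of \(\lfloor\delta|Y|\rfloor\) of their centers.

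\smallskip

Consider the rational \(2\)-cochains on \(N\backslash X\) that are supported on \(Y_{0}\times\{r_{0}\}\). The coboundaries among them form a subspace of dimension at least \(\delta|Y|/2\). Hence one of them is nonzero on at least that many cells. After clearing denominators, we obtain an integer \(1\)-cochain \(\alpha\) on \(N\backslash X\) such that \(d\alpha\) has support \(Y_{1}\times\{r_{0}\}\), where
\[Y_{1}\subseteq Y_{0}\quad\text{and}\quad|Y_{1}|\geq\delta|Y|/2.\]

For \(y\in Y_{1}\), pull \(\alpha\) back to \(X\) along \(g\mapsto yg\). Since \(yg\notin Y_{1}\) for \(e\neq g\in B_{\varrho}\), Lemma~\ref{lem:annulus} applies to each of our \(J\) annuli. Projecting the resulting paths gives \(J|Y_{1}|\) closed paths in \(N\backslash X\). They are pairwise edge-disjoint, and none repeats an edge. Each reads a word that is trivial in \(G\), and each has nonzero \(\alpha\)-sum.

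\smallskip

Choose an integer \(M\) larger than the absolute values of all these sums, and define
\[\Omega:=Y\times\mathbb{Z}/M\mathbb{Z},\qquad(y,z)s:=\big(ys,\,z+\alpha(y,s)\big).\]
A relation \(r\) sends \((y,z)\) to \((y,z+d\alpha(y,r))\). Hence \(\df(\Omega)\leq|Y_{1}|/|Y|\leq\delta\).

Each of our closed paths has \(M\) lifts to \(\Omega\), and none of them is closed. These \(MJ|Y_{1}|\) lifts are pairwise edge-disjoint. By Lemma~\ref{lem:close}, for any injection of \(\Omega\) into a \(G\)-set, each lift contains a failing pair. Therefore
\[\dist(\Omega)\geq\frac{MJ|Y_{1}|}{M|Y|}\geq\frac{J\delta}{2}.\qedhere\]
\end{proof}

\section{Assembly of the proofs}\label{sct:final}

\begin{proof}[Proof of Theorem~\ref{mthm2}]
Let \(c_{0}\) be given by Proposition~\ref{prop:profile}. Fix \(K\geq50\) so large that
\[\theta:=\frac{c_{0}}{2\sqrt{K}}\geq\frac{400\log K}{K}.\]
For all large \(n\) we have \(\iota(Kn)\geq\theta\,\iota(n)\). Let \(C\) be given by Proposition~\ref{prop:random} for this \(K\). Since \(\iota(n)\to0\), we also have \(C\iota(n)\leq\theta/4\) for large \(n\). So for all large \(n\) there is an \(S\)-set \(\Omega_{n}\) with
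\[\df(\Omega_{n})\leq C\iota(n)^{2}\quad\text{and}\quad\dist(\Omega_{n})\geq\frac{\theta}{16}\,\iota(n).\]

Given \(\delta>0\), let \(n\) be the least positive integer with \(C\iota(n)^{2}\leq\delta\). Since \(\iota\) is positive, \(n\to\infty\) as \(\delta\to0\). For small \(\delta\) we thus have
\[\iota(n)\geq\iota\big(K(n-1)\big)\geq\theta\,\iota(n-1)>\theta\sqrt{\delta/C}.\]
It follows that
\[\WR(\delta)\geq\dist(\Omega_{n})\geq\frac{\theta^{2}}{16\sqrt{C}}\sqrt{\delta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm1}]
If \(G\) is virtually cyclic, then \(\SR(\delta)=O(\delta)\) by Theorem~\ref{thm:LL}. This implies \(\WR(\delta)=O(\delta)\), because \(\WR\leq\SR\). By Theorem~\ref{mthm2}, the last bound forces \(G\) to be virtually cyclic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The virtually cyclic case is contained in Theorem~\ref{mthm1}. In the other case, Theorem~\ref{mthm2} excludes \(\SR(\delta)=O(\delta^{1/d})\) for every \(d<2\).
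\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm3}]
The lower bound is Proposition~\ref{prop:branched}. The fundamental group of a closed orientable surface of genus at least \(2\) is residually finite and not free, and its standard presentation complex is the surface itself. Every connected finite cover has second Betti number \(1\), so the second \(\ell^{2}\)-Betti number vanishes. Thus the lower bound applies, and the matching upper bound is the result of \cite{LLM} quoted in the introduction.
\end{proof}

\appendix

\section{The linear rate for virtually free groups}\label{app:LL}

The following theorem is due to Lazarovich--Levit~\cite{LL}. Their main theorem is stated qualitatively, so we indicate how their estimates give the rate.

\begin{thm}[Lazarovich--Levit]\label{thm:LL}
Every finite presentation of a virtually free group satisfies \(\SR(\delta)=O(\delta)\).
\end{thm}

Write \(G\) as the fundamental group of a finite connected graph of finite groups. Let \(\overline{G}\) be the free product of the vertex groups and the free group on the edges. Then \(G\) is the quotient of \(\overline{G}\) by finitely many relations, with respect to which we measure the defect of a finite \(\overline{G}\)-set \(\Omega\). Let \(\Omega^{\sharp}\) be the vector recording, for each vertex group, the number of orbits of each isomorphism type. Such vectors lie in the cone \(\Lambda^{+}\) of nonnegative integer vectors, which carries a weighted \(\ell^{1}\)-norm with \(\|\Omega^{\sharp}\|=|\Omega|\). Let \(\mathbf{d}\) be the linear map that takes the difference of the two restrictions to each edge group. The following statements are proved in Sections 4, 5 and 6 of \cite{LL}, respectively. The constant \(C\) depends only on the graph of groups.
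\begin{enumerate}
    \item If \(\Omega\) has defect less than \(\delta\), then \(\|\mathbf{d}\Omega^{\sharp}\|\leq C\delta|\Omega|\).
    \item For each \(\lambda\in\Lambda^{+}\) there is \(\lambda'\in\Lambda^{+}\cap\ker\mathbf{d}\) with \(\|\lambda-\lambda'\|\leq C\|\mathbf{d}\lambda\|\) and \(\|\lambda'\|\leq\|\lambda\|\).
    \item Suppose that \(\Omega\) has defect less than \(\delta\), and that \(\lambda'\in\Lambda^{+}\cap\ker\mathbf{d}\) satisfies \(\|\lambda'\|=|\Omega|\) and \(\|\Omega^{\sharp}-\lambda'\|\leq\delta|\Omega|\). Then \(\Omega\) has strict distance at most \(C\delta\).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
The property \(\SR(\delta)=O(\delta)\) does not depend on the finite presentation \cite[\S2]{BM}, so we use the one given by the graph of groups. Finite groups have a linear rate \cite[Prop.~A.4]{BM}. Hence an \(S\)-set of defect at most \(\delta\) can be changed, at cost \(O(\delta)\), into a \(\overline{G}\)-set \(\Omega\) of defect \(O(\delta)\). By (1) and (2), there is \(\lambda'\in\Lambda^{+}\cap\ker\mathbf{d}\) within \(O(\delta|\Omega|)\) of \(\Omega^{\sharp}\), with \(\|\lambda'\|\leq|\Omega|\). Since \(\mathbf{d}\lambda'=0\), it describes actions of all the vertex groups on sets of the same size \(\|\lambda'\|\). Add \(|\Omega|-\|\lambda'\|=O(\delta|\Omega|)\) fixed points to each of them, and apply (3).
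\end{proof}

\end{document}
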